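\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\QD}{\mathcal{QD}}
\newcommand{\rc}{{\bigcirc}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dvd}{dvd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\title{The rationality conjecture for the universal $U(1)$-RCC invariant of links:\\ a counterexample and a corrected theorem}
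\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rozansky conjectured that the universal $U(1)$-RCC invariant of a link is built from graphs whose edges carry Laurent polynomials divided by the Alexander polynomial. We show that this fails at four loops for a two-component link in $S^3$. We prove that it holds for every link with non-zero Alexander polynomial in a rational homology sphere, once binomials $t-1$ are also admitted in the denominators. These binomials cancel in every simple Lie algebra, so the conjectured rationality of the Lie algebra based invariants needs no correction. We also prove the conjectured Duistermaat--Heckman formula for graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let the color of a knot grow as $1/\log q$ while $q\to1$. Then the colored Jones polynomial has an expansion whose coefficients are Laurent polynomials divided by powers of the Alexander polynomial \cite{Ro0}. Kricker \cite{Kr} showed that this structure is already present in the Kontsevich integral. Garoufalidis and Kricker \cite{GK} strengthened his result and extended it to boundary links, and Moussard \cite{Mo} treated null-homologous knots in rational homology spheres.

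A boundary link with several components has zero Alexander polynomial. When the Alexander polynomial is not zero, the object to study is the contribution of a $U(1)$-reducible connection ($U(1)$-RCC). Rozansky proved its rationality for $su(2)$ \cite{Ro1,Ro2}. In \cite{Ro} he constructed a universal version $I(L)$ by integrating the wheeled Kontsevich integral over formal coadjoint orbits. It depends on Cartan parameters $\ba=(a_1,\dots,a_N)$, one for each component of $L$, and
\begin{equation}\label{struct}
\log I(L)=\frac12\sum_{i,j}\ell_{ij}\,(a_i,a_j)
-\frac12\log\Big(\nabla_L\prod_j a_j\Big)\,\rc+\sum_{n\ge1}W_n(L).
\end{equation}
Here $\ell_{ij}$ are the linking numbers, $\nabla_L$ is the Alexander--Conway function evaluated at $e^{\ba}$, and $W_n$ is a sum of closed connected graphs with $n+1$ loops. He proved that the coefficients of these graphs are formal power series, divided by one factor $\nabla_L\prod a_j$ for each root edge. He conjectured that they can be taken to be Laurent polynomials in the exponentials, divided by one factor $\nabla_L$ for each root edge.

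To our knowledge the conjecture has remained open; recent work on large color expansions in higher rank, such as \cite{FZ,Na}, concerns knots. Kricker's method does not apply directly. It unties a knot by surgeries on null-homologous curves, and such surgeries cannot change linking numbers.

\subsection{Results}

Let $L$ be an oriented link with $N\ge2$ components in a rational homology sphere $M$. By sending the $j$-th meridian to $a_j$ we identify
$H=H_1(M\setminus L;\Z)/\text{torsion}$
with a lattice of rational linear forms in $\ba$. We write $t^c=\exp c$ and $t_j=\exp a_j$, so that $\Q[H]\subset\Q[[\ba]]$. Let $\Delta\in\Q[H]$ be the Alexander polynomial, which differs from $\nabla_L$ by a monomial factor. We always assume $\Delta\ne0$.

For a set $\mathcal F$ of functions of $\ba$, we call $W_n$ \emph{$\mathcal F$-rational} if it is a finite linear combination of graphs in which every root edge carries a function from $\mathcal F$. The conjecture of \cite[\S6.4]{Ro} says that $W_n(L)$ is $\Delta^{-1}\Q[H]$-rational.\footnote{In \cite{Ro} the homology of $M$ enters through a rescaling of the exponents by the orders of the link components. We use the lattice $H$ for this purpose. The distinction disappears for $M=S^3$.}

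\begin{theorem}\label{main}
Let $\Sigma\subset H$ consist of the meridians $a_1,\dots,a_N$ and of any basis of $H$, and put
$R=\Q[H]\big[(t^c-1)^{-1}: c\in\Sigma\big]$.
Then $W_n(L)$ is $\Delta^{-1}R$-rational for every $n\ge1$.
\end{theorem}

If $M$ is an integer homology sphere, then one can take $R=\Q[t_j^{\pm1},(t_j-1)^{-1}]$. The binomials cannot all be dropped.

\begin{theorem}\label{counter}
There is a two-component link $L\subset S^3$ with linking number $1$ such that $W_3(L)$ is not equal to any sum of graphs whose coefficients are formal power series. Since $\Delta(1,1)=\pm1$ for this link, the rationality conjecture is false, even if arbitrary powers of $\Delta$ are allowed.
\end{theorem}

This failure produces no extra poles for any single Lie algebra. Let $W_n^{\fg}$ be the weight of $W_n$ in a simple Lie algebra $\fg$. It is a function of $a_1,\dots,a_N\in\fh$. Put $\Delta_{\fg}=\prod_{\alpha>0}\Delta(e^{\alpha(\ba)})$.

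\begin{theorem}\label{lie}
For every simple $\fg$ and every $n\ge1$, the product $\Delta_{\fg}^{3n}\,W_n^{\fg}(L)$ is a Laurent polynomial in the variables $e^{\alpha(c)}$, where $\alpha$ is a root and $c\in H$.
\end{theorem}

This is the statement which \cite[\S2.4]{Ro} derives from the conjecture. We also prove the Duistermaat--Heckman conjecture of \cite[\S5.2]{Ro} (Theorem~\ref{dh}). We do not bound the powers of the binomials in Theorem~\ref{main}, and we do not decide whether they are needed for links with $\Delta(1,\dots,1)=0$.

The paper is organized as follows. In Section~\ref{s2} we show that adding a small meridian to a link does not change $W_n$. In Section~\ref{s3} we study holonomies in the complement of a connected sum of Hopf links. Their averages satisfy equations of Schwinger--Dyson type, which come from a presentation of the fundamental group, and these equations force rationality. In Section~\ref{s4} we observe that after adding suitably colored meridians, every link is related to a connected sum of Hopf links by null surgeries. An argument modeled on Kricker's then gives Theorem~\ref{main}. In Section~\ref{s5} we apply weight systems and prove Theorems~\ref{lie} and~\ref{counter}.

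\subsection{Notations}

We use the graph algebra $\QD$ of \cite[\S3]{Ro}. Its $(1,3)$-valent graphs have root edges and Cartan edges. An edge of an ordinary Jacobi diagram is \emph{total}, that is, the sum of the two. The Cartan legs labeled by $a_j$ are not drawn. Instead, each oriented root edge $e$ carries variables $\ba_e$, which are conserved at the vertices. A graph is zero if it has a vertex with three Cartan edges, or a root edge on which $\ba_e$ vanishes identically. The coefficient of a graph is a power series in the $\ba_e$, divided by a product of series each of which involves one edge. The relations are AS and IHX.

We put $\chi=\#\text{edges}-\#\text{vertices}$, and $\rc$ denotes the root circle. A \emph{constant} is a series of closed graphs which does not depend on $\ba$. A series is \emph{group-like} if it is the exponential of a sum of connected graphs. A series with legs is called $\mathcal F$-rational if this is true of each of its parts with fixed $\chi$ and fixed number of legs. If $\mathcal F$ is a ring, then gluing of legs preserves $\mathcal F$-rationality.

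We write graphs in Lie algebra notation, with $\fg=\fh\oplus\fr$. Thus $(X,Y)$ is a strut, and a function $t^c$ on an edge is the operator $\Ad_{e^c}$. Formal gaussian integrals of graphs obey Fubini's theorem, integration by parts, differentiation in a parameter and the change of variables formula. They extend the \AA rhus integral of \cite{A2} and commute with weight systems \cite[\S\S4.7, 4.8]{Ro}. The measure
\[
\mu(x)=\det E(x),\qquad E(x)=P_{\fr}\,\frac{1-e^{-\ad_x}}{\ad_x}\Big|_{\fr},\qquad x\in\fr,
\]
where $P_\fr$ is the projection to $\fr$, is invariant under the adjoint action on the orbit $\Ad_{e^x}c$ \cite[\S5.1]{Ro}.

The Kontsevich integral $Z$ is computed with a fixed rational associator; another associator would only change the field of coefficients in our arguments. Closed components are cut at marked dots, and legs are symmetrized. Surgeries are accounted for by the \AA rhus integral \cite{A2,CHM}. The result is group-like, and it is well defined up to moving the dots. Let
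\[
\Omega(X)={\det}^{1/2}\,\frac{\sinh(\ad_X/2)}{\ad_X/2}.
\]
\emph{Wheeling} in $X$ is the operator $\Omega(\partial_X)^{-1}$. The wheeled Kontsevich integral of $L$ is denoted by $G_L(X_1,\dots,X_N)$.

A \emph{color} is a non-zero rational linear form in $\ba$. For a group-like series $G$ and colors $c_j$ we put
\begin{equation}\label{orbit}
I(G)=\int\prod_{j\ne k}dx_j\,\mu(x_j)\;
G\big(\Ad_{e^{x_1}}c_1,\Ad_{e^{x_2}}c_2,\dots\big)\Big|_{x_k=0},
\end{equation}
and $I(L)=I(G_L)$. By \cite[\S\S5.2, 6.1--6.3]{Ro}, this integral does not depend on $k$. For $G=G_L$, the determinant of its quadratic form is $\nabla_L\prod c_j$ times an invertible power series, and \eqref{struct} holds with $c_j$ in place of $a_j$. Unless we say otherwise, $c_j=a_j$. Finally, $W=\sum_nW_n$.

\section{Connected sums and the Hopf link}\label{s2}

\subsection{Flows}

Let $\Xi$ be a series of graphs with one marked leg. For a set $B$ of labels, let $\dvd_B\Xi$ be the sum of all ways of attaching the marked leg to a leg with a label in $B$. These sums are the link relations of \cite{A2}. The IHX relation gives (cf.\ \cite[\S4.3]{Ro})
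\begin{equation}\label{inv}
\dvd_{\mathrm{all}}\Xi=0\quad
\text{if $\Xi$ consists of Jacobi diagrams, or if its marked leg is Cartan.}
\end{equation}

We need a form of the link relations which is compatible with gaussian integration. It is close to the group-like basing relations of \cite{GK}. Divide the labels of a tangle into \emph{blocks}: each closed component is a block, and all arcs together form one more block. A \emph{flow} is a family $G_\tau$ of group-like series of Jacobi diagrams such that
\[
\partial_\tau G_\tau=\sum_B\dvd_B(\xi_{B,\tau}\,G_\tau).
\]
Here $B$ runs over the blocks, the $\xi_{B,\tau}$ are connected, and everything is polynomial in $\tau$ in each degree. We write $G\sim G'$ if $G$ and $G'$ are joined by a chain of flows. Wheeling commutes with $\dvd_B$, so it respects flows.

Moving a dot is a flow. Indeed, it replaces a product $e^ye^{y'}$ of two strands by $e^{y'}e^y$, and we may interpolate by $e^{\tau y'}e^ye^{(1-\tau)y'}$.

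\begin{lemma}\label{flow}
If $G\sim G'$ and $I(G)$ is defined, then $I(G')=I(G)$.
\end{lemma}
\begin{proof}
First we check that a flow creates no new denominators. The tree part $S_\tau$ of the exponent in \eqref{orbit} satisfies $\partial_\tau S_\tau=v_\tau(S_\tau)$ for some vector field $v_\tau$. This field vanishes at $x=0$, and its linear part vanishes at $\ba=0$. Hence the quadratic forms satisfy $Q_\tau=U_\tau^*Q_0U_\tau$ with $U_\tau$ invertible over $\Q[\tau][[\ba]]$. We may therefore calculate over this ring with the single denominator $\det Q_0$.

For $j\ne k$ the integral of $\dvd_{X_j}(\xi G_\tau)$ vanishes, because the adjoint action preserves $\mu$ \cite[\S5.2]{Ro}. By \eqref{inv} the same holds for $j=k$. Thus $\partial_\tau I(G_\tau)=0$.
\end{proof}

\subsection{Group-like forms of the wheeling and Hopf link formulas}

Let $G$ and $G'$ be group-like series whose only common label is $X$, both wheeled in $X$. We denote by $G\#G'$ the wheeled form of their product along the strand $X$.

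\begin{lemma}\label{sum}
$G\#G'\sim GG'$.
\end{lemma}
\begin{proof}
This is the argument of Kashiwara and Vergne \cite{KV}. Put
\[
z_\tau=\tau^{-1}\log(e^{\tau y}e^{\tau y'}),\qquad
K_\tau=\frac{\Omega(\tau y)\,\Omega(\tau y')}{\Omega(\tau z_\tau)}\,e^{(X,z_\tau)}.
\]
The Kashiwara--Vergne theorem \cite{AM,AT} provides Lie series $A_\tau,A'_\tau$ in $y,y'$, polynomial in $\tau$ in each degree, such that
\[
\partial_\tau K_\tau=\dvd_y(A_\tau K_\tau)+\dvd_{y'}(A'_\tau K_\tau).
\]
The tree and wheel parts of this identity are the two Kashiwara--Vergne equations.

Glue all legs $y$ of $K_\tau$ to the legs $X$ of $G$, and all legs $y'$ to the legs $X$ of $G'$. The result is $GG'$ at $\tau=0$ and $G\#G'$ at $\tau=1$. By the invariance of $G$, attaching a leg to all legs $X$ of $G$ is, up to sign, the same as attaching it to all its other legs. The same is true of $G'$. So we have a flow.
\end{proof}

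Let $\Psi(X,Y)$ be the Kontsevich integral of a straight strand $X$ with a $0$-framed meridian $Y$, wheeled in $X$ only. Bar-Natan, Le and Thurston \cite[\S6]{BLT} proved that before wheeling it equals $\Omega(Y)e^{(X,Y)}$ modulo link relations on $Y$. Thus $\Psi-e^{(X,Y)}$ lies in the image of $\dvd_Y$.

\begin{lemma}\label{hopf}
$\Psi\sim e^{(X,Y)}$ by a flow which involves only $\dvd_Y$.
\end{lemma}
\begin{proof}
Put $s=(X,Y)$. Let $\mathcal U$ be the space of series $e^sP$ in which $P$ has no struts. Let $\mathcal V$ be the space of series $e^s\Xi$ in which $\Xi$ has one marked leg and no unmarked struts. We grade both spaces by the number of $3$-valent vertices.

We claim that $\Psi-e^s\in\dvd_Y\mathcal V$. Let $e^sP$ be a homogeneous part of $\Psi-e^s$, and let $P_k$ be the part of $P$ with $k$ legs $Y$. The struts $(X,X)$ and $(Y,Y)$ factor out of $\dvd_Y$, so they may be set to zero. The terms with $n$ legs $Y$ then give an equation
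\[
\sum_kP_k\frac{s^{n-k}}{(n-k)!}=\dvd_Y\sum_k\Xi_k\frac{s^{n-k}}{(n-k)!},
\]
where the $\Xi_k$ have no unmarked struts and the range of $k$ is bounded independently of $n$. Fix a large $n$ and compare the powers of $s$. The resulting equations say exactly that $e^sP=\dvd_Y(e^s\sum\Xi_k)$. This proves the claim.

Define $F\circ F'$ by gluing all legs $Y$ of $F$ to all legs $X$ of $F'$. As in \cite{CHM}, this makes $\mathcal U$ a complete connected cocommutative Hopf algebra with unit $e^s$. Hence $\mathcal U$ is the enveloping algebra of the Lie algebra $\mathfrak p$ of series $e^sP$ with $P$ connected. The space $\mathcal V$ is a $\mathcal U$-bimodule, and $\dvd_Y\colon\mathcal V\to\mathcal U$ is a bimodule map by the invariance of Jacobi diagrams.

Let $\mathfrak v\subset\mathcal V$ be the part with $\Xi$ connected. Then $[\mathfrak p,\mathfrak v]\subset\mathfrak v$, and $\mathcal V=\mathcal U\circ\mathfrak v$ by induction on the number of components. Therefore $\mathfrak i=\dvd_Y\mathfrak v$ is a Lie ideal of $\mathfrak p$, and $\mathcal U/\dvd_Y\mathcal V$ is the enveloping algebra of $\mathfrak p/\mathfrak i$. The group-like element $\Psi$ becomes the unit in this quotient, so $\log_\circ\Psi=\dvd_Y\xi$ with $\xi\in\mathfrak v$.

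Now $\Psi_\tau=\exp_\circ(\tau\dvd_Y\xi)$ satisfies $\partial_\tau\Psi_\tau=\dvd_Y(\Psi_\tau\circ\xi)$. Since $\Psi_\tau\circ\xi$ is $\Psi_\tau$ times a connected series, this is a flow.
\end{proof}

\subsection{The Duistermaat--Heckman formula}

\begin{theorem}\label{dh}
For any colors $b,c$,
\[
\int dx\,\mu(x)\,\exp(\Ad_{e^x}b,\,c)=\exp\Big((b,c)-\tfrac12\log(bc)\,\rc\Big).
\]
\end{theorem}
\begin{proof}
We use a Liouville vector field, as one may do in the classical case. Put
\[
f=(\Ad_{e^x}b-b,\,c),\qquad \theta=(b,\,e^{-x}de^x),\qquad \omega=d\theta .
\]
These are sums of trees, for which the rules of exterior calculus follow from the Leibniz rule and IHX. By the Maurer--Cartan equation, the matrix of $\omega$ is $\pm E^{T}\ad_bE$. It is invertible, so we can define a vector field $v$ by $\iota_v\omega=\theta$.

The Lie derivative of $\omega$ along $v$ equals $\omega$. In matrix form,
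$v(\omega)+(v')^T\omega+\omega v'=\omega$, where $v'$ is the Jacobi matrix of $v$. Multiplying by $\omega^{-1}$ and taking the trace, we get
\[
v(\log\mu)+\operatorname{div}v=\tfrac12\,\rc .
\]
The linear field $\rho(x)=[c,x]$ preserves $\theta$, and $\theta(\rho)=f$. Hence $df=-\iota_\rho\omega$ and $v(f)=\omega(v,\rho)=f$.

Integration by parts along $v$ now gives $\int dx\,\mu\,(\frac12\rc+\tau f)\,e^{\tau f}=0$, that is,
\[
\tau\partial_\tau\log\int dx\,\mu\,e^{\tau f}=-\tfrac12\,\rc .
\]
The part of this logarithm with $\chi=n\ge1$ is proportional to $\tau^{-n}$, so it is zero. The part with $\chi=0$ is the determinant of the quadratic form $(x,\ad_b\ad_cx)$.
\end{proof}

A \emph{key} is a new link component which is a small meridian of an old one, with either orientation. A \emph{Hopf tree} is a link obtained from the unknot by successively adding keys.

\begin{corollary}\label{key}
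Adding a $0$-framed key of any color to a colored link does not change $W$. A change of framing changes $W$ by a constant. For a Hopf tree, $W$ is a constant.
\end{corollary}
\begin{proof}
Wheeling $e^{(X,Y)}$ in $Y$ multiplies it by $\Omega(X)^{-1}$. By Lemmas~\ref{sum} and~\ref{hopf}, adding a key to the $j$-th component therefore replaces $G_L$, up to flows, by
\[
G_L\,\Omega(X_j)^{-1}e^{\pm(X_j,Y)}.
\]
Take $k=j$ in \eqref{orbit}. The integral over the key factors out, and by Theorem~\ref{dh} it affects only the terms with $\chi\le0$.

By \cite{BLT}, the wheeled series of a unit framing change and of the unknot are $\const\cdot e^{(X,X)/2}$ and $\const\cdot\Omega(X)$. This gives the other two claims.
\end{proof}

Recall also that a key on a component of color $c$ multiplies $\nabla$ by $\pm(t^{c/2}-t^{-c/2})$, whatever the color of the key.

\section{Holonomies in the complement of a Hopf tree}\label{s3}

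In this section $L\subset S^3$ is a Hopf tree whose colors are taken from $a_1,\dots,a_N$, with repetitions allowed. \emph{Rational} means $R$-rational for $R=\Q[t_j^{\pm1},(t_j-1)^{-1}]$.

\subsection{Averages of holonomies}

Place $L$ in a cube. A \emph{test tangle} $\gamma$ is a framed oriented parenthesized tangle in the cube, disjoint from $L$. The \emph{class} of its component $\gamma_s$ is $[\gamma_s]=\sum_j\lk(\gamma_s,L_j)\,c_j$. Let $G_{L,\gamma}(X,y)$ be the Kontsevich integral of $L\cup\gamma$, wheeled on $L$ only. Treating the labels $y_s$ of $\gamma$ as parameters, put
\[
\lambda_\gamma(y)=I(G_{L,\gamma})/I(L).
\]
This is the exponential of a sum of connected graphs, each with at least one leg.

Define the \emph{degree} of a graph as $\chi$ plus the number of legs. The only connected graphs of degree $0$ which have legs are the struts $(y_s,a_j)$. Hence
\[
\lambda_\gamma(y)=\exp\Big(\sum_s(y_s,[\gamma_s])\Big)\cdot\big(1+\text{terms of positive degree}\big).
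\]
If $F$ is a power series in total variables $z_s-[\gamma_s]$, then its \emph{average} $\av F$ is obtained by gluing all these legs to all legs $y_s$ of the second factor. Thus $\av{e^{(y,z)}}=\lambda_\gamma(y)$.

We call $g_s=e^{z_s}$ the \emph{holonomy} of $\gamma_s$, and we introduce new coordinates by $g_s=e^{u_s}e^{[\gamma_s]}$. Since
\[
e^ue^c\cdot e^{u'}e^{c'}=e^u\,e^{t^cu'}\cdot e^{c+c'},
\]
every word in the holonomies is given in these coordinates by a rational series of trees without constant term.

\subsection{Gauge fixing}

Let $g=e^ue^c$, where $c$ is one of the $a_j$. The equation
\[
g=e^{x}\,e^{c+\eta}\,e^{-x},\qquad x\in\fr,\quad\eta\in\fh,
\]
has linear part $u=(1-t^c)x+\eta$. So it has a unique formal solution $x(g),\eta(g)$, which consists of rational series of trees in $u$.

Suppose that the first component of $\gamma$ is an arc whose class is one of the $a_j$. We put
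\[
\bar g_s=e^{-x(g_1)}\,g_s\,e^{x(g_1)}=e^{\bar u_s}e^{[\gamma_s]} .
\]
Note that $\bar u_1=\eta(g_1)$ is Cartan. We call a function of the holonomies \emph{admissible} if it is $\exp\sum(p_s,\bar u_s)$, where the sum goes over the arcs and the $p_s$ are new labels. We also allow an extra factor $\eta(g_s)$, where $\gamma_s$ is a closed component whose class is one of the $a_j$.

\begin{lemma}\label{gauge}
The average of an admissible function $F$ is not changed by flows of $G_{L,\gamma}$, and hence by isotopies of $\gamma$. Nor is it changed if all holonomies are conjugated by $e^\kappa$, where $\kappa$ is a series of trees without constant term in the variables being averaged.
\end{lemma}
\begin{proof}
Conjugate all holonomies by $e^\zeta$, and write $e^\zeta e^{x}=e^{x'}e^\vartheta$ with $x'\in\fr$ and $\vartheta\in\fh$. We see that $\eta$ does not change, while every $\bar u_s$ is replaced by $\Ad_{e^\vartheta}\bar u_s$. So an infinitesimal conjugation acts on $F$ by attaching a Cartan edge to all legs $p$. After averaging, these are the only legs which may be root. The result is then zero by \eqref{inv}, no matter what the leg $\zeta$ has been glued to. Applying this to the derivative of the conjugation by $e^{\tau\kappa}$, we get the second claim.

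Now differentiate $\av F$ along a flow. The terms $\dvd_{X_j}$ with $j\ne k$ integrate to zero, as in Lemma~\ref{flow}, and \eqref{inv} expresses $\dvd_{X_k}$ through the other blocks. The term of a closed component of $\gamma$ acts on $F$ by conjugating its holonomy, which preserves $\eta$. The term of the block of arcs acts by a simultaneous conjugation, which we have just considered.
\end{proof}

\subsection{Rationality of the averages}

A bridge presentation of $L$ gives a decomposition of its exterior with one $0$-handle, $m$ $1$-handles and $m-1$ $2$-handles, in which the $1$-handles are meridians. We take the $0$-handle to be a neighborhood of the complement of the cube. From now on $\gamma=(\gamma_1,\dots,\gamma_m)$ denotes the tangle formed by the cores of the $1$-handles, and $V$ is the union of the $0$-handle and the $1$-handles. Put
\[
\bar\lambda(p)=\av{e^{(p,\bar u)}}=1+\bar\lambda_1+\bar\lambda_2+\cdots,
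\]
where $\bar\lambda_n$ has degree $n$. We write $\bar\lambda_n[F]$ for the result of gluing all legs of $\bar\lambda_n$ to all legs $\bar u$ of a function $F$.

A test tangle $\gamma'\subset V$ is obtained by replacing the arcs of $\gamma$ with parallel copies, some of them reversed, and attaching a tangle $T$ which lies in the $0$-handle. We put the dots of $\gamma'$ on $T$. The Kontsevich integral commutes with cabling up to group-like factors at the end points \cite{LM,HM}, and we include these factors in $Z(T)$. Doubling, reversal and concatenation of strands act on holonomies as $g\mapsto(g,g)$, $g\mapsto g^{-1}$ and $(g,g')\mapsto gg'$. As in \cite{GK,HM}, the holonomies $g'$ of $\gamma'$ therefore satisfy
\begin{equation}\label{pattern}
\av{F(g')}=\av{F\big(w(g,e^v)\big)}
\end{equation}
for a tuple of words $w$. On the right, $g$ is averaged by means of $\lambda_\gamma$. The variables $v$, one for each strand of $T$, are averaged independently by means of $Z(T)$. The words $w(g,1)$ represent the components of $\gamma'$ in $\pi_1(V)$.

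If $F$ is admissible, then by Lemma~\ref{gauge} we may conjugate $g$ and $e^v$ in \eqref{pattern} by $e^{-x(g_1)}$. The conjugation of $v$ has no effect, since $Z(T)$ is invariant. So $\av{F(g')}=\av{F(w(\bar g,e^v))}$. Substitution of trees preserves the degree, and $Z(T)$ is $1$ plus terms of positive degree. We conclude that if $\bar\lambda_1,\dots,\bar\lambda_{n-1}$ are rational, then
\begin{equation}\label{lead}
\av{F(g')}_{\text{degree }n}=\bar\lambda_n\big[F(w(\bar g,1))\big]+\text{rational terms}.
\end{equation}

\begin{theorem}\label{law}
The series $\bar\lambda$ is rational.
\end{theorem}
\begin{proof}
Assume that $\bar\lambda_i$ is rational for $i<n$. Call a series of trees $\phi(\bar u)$, with one free leg, \emph{good} if $\bar\lambda_n[\phi\,e^{(p,\bar u)}]$ is rational.

\emph{Relators are good.} Let $r\in\pi_1(V)$ be the word of a $2$-handle. Let $\gamma'$ consist of $\gamma$ and one more arc, which runs to the attaching circle, goes around it and returns along a parallel path. In the complement of $L\cup\gamma$ this arc is isotopic to a trivial arc in the $0$-handle. We apply \eqref{lead} to both positions, whose words are $(g,r(g))$ and $(g,1)$. The left sides agree by Lemma~\ref{gauge}. Comparing the terms linear in $p_{m+1}$, we find that $\log r(\bar g)$ is good.

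\emph{Eigenvalues of meridians are good.} Let $\gamma'$ consist of $\gamma$ and a small closed meridian of $L_j$. By Lemmas~\ref{sum} and~\ref{hopf},
\[
G_{L,\gamma'}\sim G_{L,\gamma}\,e^{(X_j,\,y_{m+1})}.
\]
In averages taken with the right side, $z_{m+1}$ is replaced by $X_j=\Ad_{e^{x_j}}c_j$, so $\eta(g_{m+1})$ is replaced by $0$. By Lemma~\ref{gauge}, $\av{\eta(g_{m+1})\,e^{(p,\bar u)}}=0$. Now push the meridian into $V$, where it is represented by a word $w_j$. Then \eqref{lead} shows that $\eta(w_j(\bar g))$ is good.

\emph{Good functions form a coordinate system.} The variables are $\bar u_1\in\fh$ and $\bar u_2,\dots,\bar u_m\in\fg$. The linear terms of the root parts of the $m-1$ functions $\log r(\bar g)$ are given by the Fox matrix with its first column removed. Up to a monomial, its determinant is $(t^{[\gamma_1]}-1)\nabla_L$. For a Hopf tree this is a unit of $R$.

The linear terms of the Cartan parts of $\log r(\bar g)$, and those of $\eta(w_j(\bar g))$, are given by the abelianized words. These span $\Q^m$, because meridians generate $H_1(S^3\setminus L)$. So we can select good functions $\phi_i$ whose joint linear part is invertible over $R$. The inverse map is a rational series of trees without constant term. Consequently
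\[
\bar u_s=\sum_iK_{si}(\bar u)\,\phi_i(\bar u)
\]
with rational matrix fields $K_{si}$. Therefore
\[
\partial_{p_s}\bar\lambda_n=\bar\lambda_n\big[\bar u_s\,e^{(p,\bar u)}\big]
=\sum_iK_{si}(\partial_p)\,\bar\lambda_n\big[\phi_i\,e^{(p,\bar u)}\big]
\]
is rational. Only finitely many terms of $K_{si}$ contribute, since $\bar\lambda_n$ has at most $2n$ legs. Finally, $\bar\lambda(0)=1$, so every graph of $\bar\lambda_n$ has a leg. By Euler's identity $\bar\lambda_n$ is rational.
\end{proof}

\section{The rationality theorem}\label{s4}

\subsection{Null surgeries}

Let $C$ be a framed link in the complement of a colored link in $S^3$. We call the surgery on $C$ \emph{null} if it produces $S^3$ again and $[C_s]=0$ for all $s$. The coloring is a homomorphism from the first homology of the exterior, and it kills the meridians and longitudes of such a $C$. So it is the same homomorphism before and after the surgery, and null surgeries define an equivalence relation. When colors repeat, null surgeries can change linking numbers.

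\begin{lemma}\label{top}
Let $L\subset S^3$ be colored by $a_1,\dots,a_N$. By successively adding keys with these colors, we can obtain a link $L'$ which, up to framings, is the result of a null surgery on a Hopf tree $L_0$.
\end{lemma}
\begin{proof}
Call two adjacent, oppositely oriented strands of the same color a \emph{band}. A circle around a band has class zero. Hence a crossing change between strands of the same color is a null surgery. So is passing one band through another: it is the surgery on a $0$-framed Hopf link whose components encircle the two bands.

Consider a crossing of $L$. Draw the upper strand $A$ as the horizontal axis and the lower strand $B$ as the vertical axis. Add circles $A'$ and $B'$ of radius $3/2$, centered at $(0,2)$ and $(2,0)$. Give $A'$ the color of $A$, and $B'$ the color of $B$. The four strands bound a small quadrilateral with a vertex at the origin. Orient the circles so that its opposite sides form two bands, $(A,A')$ and $(B,B')$. At its four vertices let $A,A'$ pass over $B,B'$. At the three remaining crossings let $B'$ pass over $A$, let $B$ pass over $A'$, and let $A'$ pass over $B'$.

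Since $A'$ is above $B'$ at both of their crossings, the circles can be pulled apart. Thus $A'$ is a key on $B$, and $B'$ is a key on $A$. Now pass one band through the other, which switches the four crossings of the quadrilateral. After this, $A'$ lies entirely below $B$, $B'$ lies entirely above $A$, and $A'\cup B'$ is a Hopf link. So we get $L$ with its crossing changed, together with a split Hopf link.

By repeating this move we turn $L$, with keys, into a split union of unknots and Hopf links. Add a key of color $a_1$ to one component of each split part; we may regard these keys as added before the surgeries. Clasp them into a chain by crossing changes. The result is a Hopf tree.
\end{proof}

\subsection{Links in $S^3$}

\begin{proof}[Proof of Theorem~\ref{main} for $M=S^3$]
We may take $R=\Q[t_j^{\pm1},(t_j-1)^{-1}]$. Let $L'$, $L_0$ and the surgery link $C$ be given by Lemma~\ref{top}. By Corollary~\ref{key} it is enough to prove the claim for $W(L')$. Up to monomials and units of $R$, we have $\nabla_{L'}=\Delta$ and $\nabla_{L_0}=1$.

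We apply Section~\ref{s3} to $L_0$ and push $C$ into the handlebody $V$. The \AA rhus formula requires a copy of the Kontsevich integral of the unknot on each component of $C$, and we include these copies in $Z(T)$. Then
\[
G_{L'}\sim\const\int dy\;G_{L_0,C}(X,y).
\]
Substitute $X_j=\Ad_{e^{x_j}}c_j$. Since $[C_s]=0$, the point $x=y=0$ is stationary. The integral over $y$ is non-degenerate, and so is the subsequent integral over $x$, because $\nabla_{L'}\ne0$. Since $\nabla_{L_0}\ne0$, we may also integrate over $x$ first. By Fubini's theorem,
\begin{equation}\label{surg}
I(L')=\const\cdot I(L_0)\int dy\;\av{e^{(y,u)}},\qquad e^{u}=w(g,e^v),
\end{equation}
and the last integral is non-degenerate.

Replace $u$ by $u_\tau=\Ad_{\exp(-\tau x(g_1))}u$. The difference $u_\tau-u$ has no linear terms, so the quadratic form in $y$ does not depend on $\tau$. We have
\[
\partial_\tau\av{e^{(y,u_\tau)}}=\pm\dvd_y\av{x(g_1)\,e^{(y,u_\tau)}},
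\]
which integrates to zero because conjugation preserves $dy$. So we may set $\tau=1$. The integrand then becomes $\av{\exp(y,\log w(\bar g,e^v))}$. It is group-like, and it is $R$-rational by Theorem~\ref{law}.

Let $Q$ be the root part of its quadratic form. This is a matrix over $R$. The Cartan part is the linking matrix of $C$. Comparing the coefficients of $\rc$ in \eqref{surg} by means of \eqref{struct}, we find that $\det Q$ is a numerical multiple of $\nabla_{L'}/\nabla_{L_0}$. Hence the entries of $Q^{-1}$ lie in $\Delta^{-1}R$.

The connected graphs of the integral are obtained by joining connected non-strut graphs of the exponent by propagators. There are finitely many of them for each $\chi$. Each of the joined graphs has a $3$-valent vertex, so an edge of the result contains at most one propagator. Thus every root edge carries a function from $\Delta^{-1}R$. Since $W(L_0)$ is a constant, the proof is complete.
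\end{proof}

\begin{remark}\label{spec}
In this proof we divided only by the $a_j$, by $\Delta$ and by invertible power series. So the resulting formula for $W(L)$ holds in the version of $\QD$ in which only these denominators are allowed, both in graphs and in relations. Therefore it survives every linear substitution of colors which does not annihilate them.
\end{remark}

\subsection{Links in rational homology spheres}

\begin{proof}[Proof of Theorem~\ref{main}]
Present $(M,L)$ by surgery on a framed link $C\subset S^3\setminus L$. Let $c_s\in H$ be the class of the meridian of $C_s$. These classes are determined by the equations
\begin{equation}\label{crit}
\sum_j\lk(C_s,L_j)\,a_j+\sum_{s'}\lk(C_s,C_{s'})\,c_{s'}=0 .
\end{equation}

We can arrange that every $c_s$ belongs to the given basis of $H$. Indeed, after blowing up a meridian of each $L_j$, the $c_s$ generate $H$. Blowing up a split unknot adds a class $0$, and a handle slide adds $\pm c_s$ to another class $c_{s'}$. By these moves we first create components which represent the basis. Then we use them to turn all other classes into basis elements.

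The cores of the surgery tori have classes $\pm c_s$. By the multiplicativity of torsion \cite{Tu}, up to a monomial factor,
\begin{equation}\label{torres}
\Delta_{L\cup C}(e^{\ba},e^{c})=\Delta\cdot\prod_s(t^{c_s}-1)\ne0 .
\end{equation}

Up to a constant, $I(L)$ is the integral of the Kontsevich integral of $L\cup C$ over the orbit variables of $L$ and over total variables $y_s$, with an extra unknot factor on each $C_s$. Wheeling in $y_s$ adds only total derivatives, so we may perform it. By \eqref{crit} the stationary point is $y_s=c_s$. Near it we substitute
\[
y_s=\Ad_{e^{x_s}}b_s,\qquad b_s=c_s+\eta_s,\qquad x_s\in\fr,\quad\eta_s\in\fh .
\]
Since $dy_s=\Ad_{e^{x_s}}(d\eta_s-\ad_{b_s}E(x_s)\,dx_s)$, the Jacobian is $\mu(x_s)\det_{\fr}\ad_{b_s}$, as in the Weyl integration formula. By \eqref{torres} we may integrate over all root variables first. Using Lemma~\ref{sum} for the unknot factors, we get
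\begin{equation}\label{weyl}
I(L)=\const\int d\eta\;\Big[I(L\cup C)\prod_s\Omega(b_s)\,{\det}_{\fr}\ad_{b_s}\Big]_{b=c+\eta},
\end{equation}
where $L\cup C\subset S^3$ is colored by $\ba$ and $b$.

By \eqref{struct}, the logarithm of the bracket is the sum of a quadratic form in $(\ba,b)$, of $W(L\cup C)$ and, up to a constant, of the term
\[
\frac12\log\frac{\prod_s(t^{b_s/2}-t^{-b_s/2})}{\nabla_{L\cup C}\prod_ja_j}\;\rc .
\]
Note that the factors $b_s$ have canceled. By the case $M=S^3$ and Remark~\ref{spec}, we may use the rational formula for $W(L\cup C)$ and expand it in $\eta$.

Taking $k$ derivatives of the function on an edge attaches $k$ Cartan legs to that edge. This splits it into $k+1$ root edges with the same variables, and produces the denominator $\Delta_{L\cup C}^{k+1}$. On the circle, $k\ge1$ derivatives give $k$ root edges and the denominator $\Delta_{L\cup C}^k$. All other denominators are binomials which are inverted in $R$. In view of \eqref{torres}, every vertex of the integral \eqref{weyl} is $\Delta^{-1}R$-rational. Its propagators are Cartan edges with numerical coefficients, so $W(L)$ is $\Delta^{-1}R$-rational too.
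\end{proof}

\section{Lie algebra weight systems}\label{s5}

\subsection{Triangular coordinates}

The weight system of $\fg$ assigns roots to the root edges in all ways compatible with conservation, replaces $\ba_e$ by $\alpha(\ba)$ on an edge with root $\alpha$, and multiplies a graph by $\hbar^\chi$. It turns \eqref{orbit} into an ordinary stationary phase integral over adjoint orbits \cite[\S6.1]{Ro}.

In $\fg$ we have a splitting $\fr=\fn_+\oplus\fn_-$, which has no analog in $\QD$. It gives another chart on an orbit:
\begin{equation}\label{tri}
X_j=\Ad_{\exp x_j^+}(a_j+x_j^-),\qquad x_j^\pm\in\fn_\pm .
\end{equation}
The invariant measure is the product of the Haar measures of the two unipotent groups. The map $n\mapsto\Ad_na_j-a_j$ from $\exp\fn_-$ to $\fn_-$ has a constant Jacobian. So the measure is $dx_j^+dx_j^-$ times a factor which depends only on $a_j$ and affects only the one-loop term.

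\begin{proof}[Proof of Theorem~\ref{lie}]
First let $M=S^3$. A closed graph with $\chi=n$ has $3n$ edges. By Theorem~\ref{main}, $\Delta_{\fg}^{3n}W_n^{\fg}$ is a Laurent polynomial divided by a product of binomials $e^{\alpha(a_j)}-1$. These binomials are irreducible and vanish at $\ba=0$. It is therefore enough to show that $\Delta_{\fg}^{3n}W_n^{\fg}$ is a formal power series in $\ba$.

In the coordinates \eqref{tri} the exponent is a power series in $\ba$ and $x^\pm$. To first order, the old coordinate is $x_j=x_j^+-\ad_{a_j}^{-1}x_j^-$. For each positive root $\alpha$, the determinant of the corresponding block of the quadratic form is thus divided by $\prod_{j\ne k}\alpha(a_j)$. It becomes $\alpha(a_k)\,\Delta(e^{\alpha(\ba)})$ times an invertible series.

A connected Feynman graph of order $\hbar^n$ has at most $3n$ propagators. Hence
\[
\Big(\prod_{\alpha>0}\alpha(a_k)\Big)^{3n}\Delta_{\fg}^{3n}\,W_n^{\fg}
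\]
is a power series. This holds for $k=1$ and for $k=2$, and the two prefactors are coprime. So $\Delta_{\fg}^{3n}W_n^{\fg}$ is a power series.

For general $M$ we apply the weight system to \eqref{weyl} and use what we have just proved for $L\cup C$. A vertex of order $\hbar^{n_i}$ with $k_i$ legs contains $(\Delta_{L\cup C})_{\fg}$ in its denominator to a power at most $3n_i+k_i$. The total order of a graph is $n=\sum(n_i+k_i/2)$, so the total power is at most $3n$. By \eqref{torres}, the only possible denominators of $\Delta_{\fg}^{3n}W_n^{\fg}$ are the binomials $e^{\alpha(c)}-1$, where $c$ runs over the chosen basis of $H$. Since $N\ge2$, there is a second basis, no element of which is proportional to an element of the first. It gives coprime denominators, so there are none.
\end{proof}

\subsection{A linear relation between four-loop weights}

We will use five Lie algebras, with all roots of length $\sqrt2$. In the table, $r$ is the rank, $d$ the dimension, $h$ the Coxeter number, $m$ the number of positive roots and $l$ the number of root subsystems of type $A_2$.
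\[
\begin{array}{c|ccccc}
 &A_1&A_2&A_3&A_4&D_4\\ \hline
r&1&2&3&4&4\\
d&3&8&15&24&28\\
h&2&3&4&5&6\\
m&1&3&6&10&12\\
l&0&1&4&10&16
\end{array}
\]
For a function $f$ on this set of algebras put
\[
\Lambda(f)=60f(A_1)-80f(A_2)+60f(A_3)-24f(A_4)+5f(D_4).
\]
The table gives
\begin{equation}\label{kill}
\Lambda(h^3d)=\Lambda(h^3m)=0 .
\end{equation}

A closed connected Jacobi diagram with six vertices has weight $\kappa h^3d$, where $\kappa$ does not depend on $\fg$. Indeed, IHX reduces it to diagrams in which we can remove double edges and triangles, each at the cost of a fixed multiple of $h$, until we reach a circle.

\begin{lemma}\label{rel}
Let $D$ be a closed connected graph with root and Cartan edges, with six vertices and with coefficient $1$. Then its weight $f$ satisfies $\Lambda(f)=0$.
\end{lemma}
\begin{proof}
The weight is a sum over assignments of roots to the root edges. Three roots at a vertex are pairwise non-orthogonal, and a Cartan edge contributes the scalar product of the roots at its ends. So for a non-zero term, the span of the assigned roots meets the root system in an irreducible subsystem, and the term can be calculated within that subsystem.

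Let $f^\circ(\Phi)$ be the sum over the assignments which span the root system $\Phi$. Counting subsystems, we get
\begin{align*}
f(A_n)&=\sum_{k=1}^n\binom{n+1}{k+1}f^\circ(A_k),\\
f(D_4)&=12f^\circ(A_1)+16f^\circ(A_2)+12f^\circ(A_3)+f^\circ(D_4).
\end{align*}
Hence $\Lambda(f)=5f^\circ(D_4)-24f^\circ(A_4)$, and only assignments of rank $4$ matter.

An assignment is a linear map $H^1(D;\mathbb C)\to\fh^*$ which sends root edges to roots and Cartan edges to zero. Since $\dim H^1(D)=4$, an assignment of rank $4$ is injective. It can exist only if the Cartan edges of $D$ are exactly its bridges. If they are not, then $\Lambda(f)=0$. If they are, then for the same reason $\Lambda(f)$ does not change when we make all edges total. Then it vanishes by \eqref{kill}.
\end{proof}

\subsection{The counterexample}

For a polynomial $F(X,Y)$ on $\fg\oplus\fg$, let $\av F_{\fn}$ be its gaussian average over $X\in\fn_-$ and $Y\in\fn_+$ with covariance $\sum_{\alpha>0}e_{-\alpha}\otimes e_\alpha$. Here $(e_\alpha,e_{-\alpha})=1$.

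Let $\Theta(X_1X_2;X_3X_4)$ be the theta graph with legs $X_1,X_2$ on one edge and legs $X_3,X_4$ on another, both pairs listed from the same vertex. Consider
\[
P=\Theta(XX;YY)+\Theta(YY;XX)-\Theta(XY;YX)-\Theta(YX;XY).
\]
These diagrams have six $3$-valent vertices, and $P$ is invariant under the action of $SL_2$ on the pair $(X,Y)$.

\begin{lemma}\label{theta}
$\Lambda(\av P_{\fn})=\pm2880$.
\end{lemma}
\begin{proof}
By classical invariant theory, the invariants of bidegree $(2,2)$ of our five matrix algebras are spanned by $\tr X^2Y^2$, $\tr XYXY$, $\tr X^2\tr Y^2$, $(\tr XY)^2$ and, for $so_8$, the polarized Pfaffian. Taking $SL_2$-invariants, we see that the weight of $P$ is $\sigma_1P_1+\sigma_2P_2$, where
\[
P_1=(X,X)(Y,Y)-(X,Y)^2,\qquad P_2=([X,Y],[X,Y]).
\]
For $A_1$ these two are proportional, and we set $\sigma_1=0$.

To find $\sigma_1$, take $X,Y\in\fh$. With a suitable overall sign,
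\[
P=\sum\big(\alpha(X)\beta(Y)-\alpha(Y)\beta(X)\big)^2,
\]
where the sum goes over the $12\,l$ ordered pairs of roots whose sum is a root. Let $X$ and $Y$ run independently over an orthonormal basis of $\fh$. Each pair of roots contributes $2(2\cdot2-1)=6$, while $P_1$ gives $r(r-1)$ and $P_2$ gives $0$. Hence $\sigma_1=72\,l/(r(r-1))$, that is,
\[
\sigma_1=36,\ 48,\ 60,\ 96\qquad\text{for }A_2,\ A_3,\ A_4,\ D_4 .
\]

To find $\sigma_2$, let $X$ and $Y$ run over an orthonormal basis of $\fg$. Then $P$ becomes a sum of closed connected diagrams with six vertices, so
\[
\sigma_1\,d(d-1)-2hd\,\sigma_2=\kappa\,h^3d
\]
with $\kappa$ independent of $\fg$.

Wick's formula gives $\av{P_1}_{\fn}=-m(m+1)$ and
\[
\av{P_2}_{\fn}=\sum_{\alpha,\beta>0}\Big((\alpha,\beta)+\big([e_\alpha,e_{-\beta}],[e_\beta,e_{-\alpha}]\big)\Big)=4m+6l=2hm .
\]
Here each term with $\alpha=\beta$ contributes $2+2$, and the pairs $\alpha\ne\beta$ in each subsystem $A_2$ contribute $2+4$ in total. Eliminating $\sigma_2$, we obtain
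\[
\av P_{\fn}=\sigma_1\,m\,(d-m-2)-\kappa\,h^3m .
\]
The second term is annihilated by $\Lambda$, according to \eqref{kill}. The first term takes the values $0$, $324$, $2016$, $7200$, $16128$. So
\[
\Lambda(\av P_{\fn})=-25920+120960-172800+80640=2880 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $L\subset S^3$ be a $0$-framed two-component link with linking number $1$. Then $G_L=\exp((X,Y)+U)$, where $U$ has no struts. We use the chart \eqref{tri} for $X$, put $Y=a_2$, and conjugate both by $\exp(-x^+)$. Then $Y$ runs over $a_2+\fn_+$ with a constant Jacobian. Up to factors which do not affect $W^{\fg}$, the integral becomes
\[
\int_{\fn_-\times\fn_+}dX\,dY\;e^{(X,Y)/\hbar}\,\exp U(a_1+X,\,a_2+Y).
\]
This is a formal version of the formula of \cite{EP,BP} for Harish-Chandra integrals. It shows that $W_3^{\fg}(L)$ is a power series in $\ba$. Let $f_L(\fg)$ be its value at $\ba=0$. When all legs are contracted, a diagram with $k$ $3$-valent vertices acquires the factor $\hbar^{k/2}$. So $f_L$ comes from the monomials in $U$ which have six $3$-valent vertices in total.

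Suppose that $W_3(L)$ is a sum of graphs whose coefficients are power series. We may take these graphs to be connected. Setting $\ba=0$ and using Lemma~\ref{rel}, we get $\Lambda(f_L)=0$. By Corollary~\ref{key}, this is the case for the Hopf link. It remains to find a link with $\Lambda(f_L)\ne0$.

Let $S$ be a two-strand string link such that $\xi=\log Z(S)$ begins in Vassiliev degree at least $5$. Insert $S$ into two parallel strands of the Hopf link, one from each component, and call the result $L_S$. A connected diagram of degree $n$ has at least $n-1$ $3$-valent vertices. Products along strands, symmetrization and wheeling do not decrease this number. So the terms of $\xi$ of degree at least $8$ do not contribute to $f_{L_S}$, and neither do the terms quadratic in $\xi$. Thus
\[
\Lambda(f_{L_S})=\varphi(\xi)
\]
for a linear functional $\varphi$ on the space of connected diagrams of degrees $5$, $6$ and $7$.

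The element $P$ has degree $5$. Modulo terms with more vertices, the product along strands is the disjoint union, and wheeling is the identity. So $\xi=P$ changes $U$ by $P$ plus diagrams with at least seven vertices. By Lemma~\ref{theta}, $\varphi(P)=\Lambda(\av P_{\fn})\ne0$.

Finally, for every connected diagram $D$ with legs on the two strands, surgery on a graph clasper of shape $D$ gives a string link with $Z=1\pm D+\text{terms of higher degree}$ \cite{Ha}, \cite[Appendix~E]{Oh}. Hence the elements $\xi$ which come from string links span the domain of $\varphi$. For at least one of them $\varphi(\xi)\ne0$, and $L_S$ is the required link.
\end{proof}

\end{document}
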